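\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\CI}{CI}
\DeclareMathOperator{\DCI}{DCI}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemm]{Remark}

\title[The group $C_p^n$ is far from being a $\CI$-group]
{The group $\boldsymbol{C_p^n}$ is far from being a $\boldsymbol{\CI}$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every prime $p$ and all large $n$, some connected graph has at least $p^{n^{c\log n}}$ pairwise inequivalent Cayley representations over $C_p^n$, where $c=c(p)>0$. Consequently, the isomorphism problem for Cayley graphs over elementary abelian groups admits no solving sets of quasipolynomial size, and it cannot be solved by polynomial maps of bounded degree.
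\\
\\
\textbf{Keywords}: isomorphism, $\CI$-group, Cayley representation, solving set.
\\ [+0.08in]
\textbf{MSC}: 05C25, 05C60, 20B25.
\end{abstract}

\maketitle

\section{Introduction}

For a subset $S$ of a finite group $G$, the \emph{Cayley digraph} $\cay(G,S)$ has the elements of $G$ as vertices and the pairs $(g,sg)$, $s\in S$, as arcs. It is a \emph{Cayley graph} if $S$ is inverse-closed and avoids the identity. A \emph{Cayley representation} of a digraph $\Gamma$ over $G$ is an isomorphism from $\Gamma$ onto some $\cay(G,S)$. Two representations are \emph{equivalent} if an automorphism of $G$ maps one connection set to the other. We write $\nu(\Gamma,G)$ for the number of equivalence classes. Then $G$ is a \emph{$\CI$-group} if $\nu(\Gamma,G)\le 1$ for all graphs $\Gamma$, and a \emph{$\DCI$-group} if the same holds for all digraphs.

The study of these groups began with \'Ad\'am~\cite{A} and with Babai and Frankl~\cite{BF}. Its purpose is to reduce the isomorphism problem for Cayley graphs over $G$ to a search through $\aut(G)$. Elementary abelian groups are central to the classification, see P\'alfy~\cite{P} for its present state. On the positive side, $C_p^5$ is a $\DCI$-group by a theorem of Feng and Kov\'acs~\cite{FK}, and so is $C_p^4\times C_q$, for distinct primes $p$ and $q$, by a theorem of Kov\'acs and Ryabov~\cite{KR}. The first negative result, for $C_2^6$, is due to Nowitz~\cite{Now}. Muzychuk~\cite{M1} showed that $C_p^n$ is not a $\CI$-group once $n$ is large in terms of $p$, and his bound was lowered to $4p-2$ by Spiga~\cite{Sp} and to $2p+3$ by Somlai~\cite{Som}.

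The failure of the $\CI$-property need not defeat its purpose, because some other small set of permutations may take the place of $\aut(G)$. A set $P\subseteq\sym(G)$ is a \emph{solving set} for a Cayley graph $\Gamma$ over $G$ if every Cayley graph over $G$ isomorphic to $\Gamma$ equals $\Gamma^f$ for some $f\in P$. Many cyclic groups are not $\CI$-groups, and yet Muzychuk~\cite{M2} solved the isomorphism problem for all of them by giving each circulant graph of order $N$ a solving set with at most $N$ elements. Furthermore, all Cayley representations of a graph can be found, up to equivalence, in polynomial time over cyclic groups (Evdokimov and Ponomarenko~\cite{EP}), and over $C_p\times C_{p^k}$ for $p\in\{2,3\}$ (Ryabov~\cite{R}).

It is natural to look for such a solution over $C_p^n$. Here $|\aut(C_p^n)|\le p^{n^2}$ is \emph{quasipolynomial} in the order $N=p^n$, that is, bounded by $\exp((\log N)^{O(1)})$, and one would be content with solving sets of quasipolynomial size. The examples in \cite{M1,Som,Sp} leave this possibility open. Their isomorphisms are polynomial maps whose degree is bounded in terms of $p$, and there are only quasipolynomially many such maps. We show that no solution of this kind exists, for any prime.

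\begin{theo}\label{main}
For every prime $p$ there is a constant $c>0$ such that the following holds for all sufficiently large $n$. There is a connected graph $\Gamma$ with
$$
\nu(\Gamma,C_p^n)\ \ge\ p^{\,n^{c\log n}}.
$$
\end{theo}

For fixed $p$, this bound has the form $\exp((\log N)^{\Omega(\log\log N)})$. In the three corollaries below, $c$ is the constant of Theorem~\ref{main} and $n$ is sufficiently large in terms of $p$.

\begin{coro}\label{solving}
Let $G=C_p^n$.
\begin{enumerate}[{\rm (1)}]
\item Some Cayley graph over $G$ has no solving set with fewer than $p^{n^{c\log n}}$ elements.
\item There are two isomorphic Cayley graphs over $G$ such that no isomorphism from the first to the second is a polynomial map of degree at most $\frac{c}{2}\log n$.
\end{enumerate}
\end{coro}

The phenomenon passes to all groups with a large elementary abelian subgroup.

\begin{coro}\label{overgroup}
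If a finite group $G$ has a subgroup isomorphic to $C_p^n$, then there is a connected graph $\Gamma$ with $\nu(\Gamma,G)\ge p^{n^{c\log n}}/|\aut(G)|$.
\end{coro}

For instance, over the alternating group of degree $m$ a graph can have $2^{m^{\Omega(\log m)}}$ inequivalent representations. By contrast, it has at most two whose connection sets are closed under conjugation~\cite[Theorem~1]{GGRV}.

The positive results in \cite{FK,KR} rest on a description of the schurian S-rings over elementary abelian groups of small rank, many of which are cyclotomic (see \cite[Section~2]{KR} for these terms). In large rank the picture is different.

\begin{coro}\label{srings}
There are at least $2^{n^{c\log n}}$ schurian S-rings over $C_p^n$, and at most $p^{n^4\log p}$ of them are cyclotomic.
\end{coro}

We do not prove a matching upper bound in Theorem~\ref{main}, and we do not try to optimize $c$. The theorem concerns ranks which are large compared with $p$, so it does not determine the least rank at which the $\CI$-property fails.

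As in \cite{M1,Som,Sp}, our connection sets are unions of affine subspaces of a direct sum $V\oplus U$, and our isomorphisms have the form $(x,y)\mapsto(x,y+g(x))$. Those papers also use polynomials of degree $p$ which change by a nonzero constant under a translation. The new ingredient is a polynomial of this kind that can be iterated (Lemma~\ref{core}). It reduces a problem about a monomial in $s$ variables to the same problem about monomials in $s/p+O(1)$ variables, at a cost independent of the exponents. The way in which the exponents are cut into pieces is suggested by necklace splitting~\cite{Al}. The proof of Theorem~\ref{main} is elementary and does not depend on any of the cited results.
\medskip

In Section~2 we reduce the theorem to the construction of what we call a free system. Section~3 is devoted to the polynomial of degree $p$, and Section~4 to its iteration. The theorem and its corollaries are proved in Section~5.

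\subsection*{Notation.}

The prime $p$ is fixed throughout, and logarithms are to base $2$.

The group $C_p^n$ is identified with the vector space $\F_p^n$ and written additively.

The arc set of $\cay(G,X)$ is denoted by $R(X)$.

The set $\{1,\ldots,L\}$ is denoted by $[L]$. An \emph{interval} is a set of consecutive integers.

For $a\in\Z^r$ we put $\supp a=\{i: a_i\ne 0\}$, $\|a\|=\sum_i|a_i|$ and $t^a=t_1^{a_1}\cdots t_r^{a_r}$.

A vector all of whose coordinates equal $1$ is denoted by $\one$.

\section{Free systems}

Let $V$ and $U$ be finite vector spaces over $\F_p$. Consider a family $(h_i,\lambda_i)_{i\in I}$, where $h_i\in V$, the maps $\lambda_i:U\to\F_p$ are linear, and $h_i\ne\pm h_j$ for $i\ne j$. We call it a \emph{free system} if for every function $b:I\to\F_p$ there is a map $g:V\to U$ such that
\begin{equation}\label{eq:free}
\lambda_i\big(g(x+h_i)-g(x)\big)=b(i)\quad\text{for all}~x\in V~\text{and}~i\in I.
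\end{equation}
The \emph{size} of the system is $|I|$, and its \emph{rank} is $\dim V+\dim U$. In a free system all $h_i$ and all $\lambda_i$ are nonzero. The rank can be increased at will by adding to $V$ coordinates on which $g$ does not depend.

Given a free system, put $G=V\oplus U$. For $i\in I$, $\beta\in\F_p$ and $b:I\to\F_p$, define
$$
X_{i,\beta}=\{(h_i,u)\in G:\ \lambda_i(u)=\beta\}
\quad\text{and}\quad
S_b=\bigcup_{i\in I}\big(X_{i,b(i)}\cup -X_{i,b(i)}\big).
$$

\begin{lemm}\label{graphs}
With the above notation, the following hold.
\begin{enumerate}[{\rm (1)}]
\item If $g$ satisfies Eq.~\eqref{eq:free}, then the permutation $f:(x,y)\mapsto(x,y+g(x))$ of $G$ maps $R(X_{i,0})$ onto $R(X_{i,b(i)})$ for every $i\in I$.
\item The $p^{|I|}$ sets $S_b$ are distinct, and the $\cay(G,S_b)$ are pairwise isomorphic graphs.
\end{enumerate}
\end{lemm}

\begin{proof}
The permutation $f$ preserves first coordinates. For a pair $\big((x,y),(x+h_i,y')\big)$, it changes the value $\lambda_i(y'-y)$ into
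$$
\lambda_i\big(y'+g(x+h_i)-y-g(x)\big)=\lambda_i(y'-y)+b(i).
$$
This proves (1). Since $R(-X)$ is obtained from $R(X)$ by reversing all arcs, $f$ is an isomorphism from $\cay(G,S_0)$ onto $\cay(G,S_b)$.

The set $S_b$ is inverse-closed and does not contain $0$. Its elements with first coordinate $h_i$ are exactly those of $X_{i,b(i)}$. Indeed, if $p$ is odd, then $h_i\ne-h_j$ for all $j\in I$, and if $p=2$, then $-X_{j,\beta}=X_{j,\beta}$. The set $X_{i,b(i)}$ is nonempty because $\lambda_i\ne0$. Hence $S_b$ determines $b$.
\end{proof}

If only linear maps $g$ are allowed in Eq.~\eqref{eq:free}, then $|I|\le\dim V\cdot\dim U$. Our task is to construct free systems whose size is superpolynomial in their rank.

\begin{rem}
A free system is a two-server private information retrieval protocol in the sense of \cite{CGKS}. The database is $b$, the two queries are $x$ and $x+h_i$ for a random $x$, and the answers are the values of $g$. For databases of length $T$, Theorem~\ref{system} below gives communication $2^{O(\sqrt{\log T})}$. Dvir and Gopi~\cite{DG} obtained $2^{O(\sqrt{\log T\log\log T})}$ from matching vector families modulo $6$. Their bound has recently been improved in \cite{PSM}, and we claim no record for general protocols. What matters for Cayley graphs over $C_p^n$ is the special shape of Eq.~\eqref{eq:free}: queries and answers lie in vector spaces over the same prime field, and neither $h_i$ nor $\lambda_i$ depends on $x$.
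\end{rem}

\section{Good tuples of words}

In this section $L$ is a positive integer and $W$ is the set of all maps $[L]\to\F_p$, which we call \emph{words}. Let $0\le e\le p$ and $m\ge 0$. A tuple $(\omega_1,\ldots,\omega_e)$ of words is \emph{$m$-good} if there is a set $Z\subseteq[L]$ with $|Z|\le m$ such that, on every nonempty interval contained in $[L]\setminus Z$, the words $\omega_1,\ldots,\omega_e$ are constant and take pairwise distinct values. We refer to $Z$ as an \emph{exceptional set}. We shall use three properties of this notion.
\smallskip

\begin{enumerate}[{\rm (G1)}]
\setlength{\itemsep}{0.3\baselineskip}
\item Reordering an $m$-good tuple, or deleting some of its words, gives an $m$-good tuple.
\item Every $m$-good tuple extends to an $m$-good $p$-tuple. (On each maximal interval of $[L]\setminus Z$, give the unused values to the new words.)
\item If the words of an $m$-good tuple are altered only in positions from a set of size $k$, then the resulting tuple is $(m+k)$-good.
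\end{enumerate}
\smallskip

Let $w_\omega$, $\omega\in W$, be indeterminates, and let $M$ be the space of linear forms in them over $\F_p$. Write a tensor $A\in M^{\otimes e}$ as
$$
A=\sum A(\omega_1,\ldots,\omega_e)\,w_{\omega_1}\otimes\cdots\otimes w_{\omega_e}.
$$
Its \emph{support} is the set of tuples with nonzero coefficient. We say that $A$ is \emph{balanced} if the sum of its coefficients over any one argument, the others being fixed, is zero. For $e=0$ a tensor is a scalar, and it is always balanced.

A map $s:W\to W$ acts linearly on $M$ by $w_\omega\mapsto w_{s(\omega)}$. Applying such a map to one factor of a balanced tensor gives a balanced tensor, and gives zero if $s$ is constant.

\begin{lemm}\label{boxes}
Let $\eta$ be a tuple of at most $p-e$ words, and let $A\in M^{\otimes e}$ be balanced. Suppose that the concatenated tuple $(\eta,\omega_1,\ldots,\omega_e)$ is $m$-good for every $(\omega_1,\ldots,\omega_e)$ in the support of $A$. Then $A$ is a linear combination of tensors
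$$
(w_{\alpha_1}-w_{\beta_1})\otimes\cdots\otimes(w_{\alpha_e}-w_{\beta_e}),
$$
where $\alpha_k$ and $\beta_k$ differ in at most one position for each $k$, and $(\eta,\alpha_1,\ldots,\alpha_e)$ is $(2^e(m+1)-1)$-good.
\end{lemm}

\begin{proof}
We use induction on $e$, for all $\eta$ and $m$ at once. There is nothing to prove if $e=0$ or $A=0$. Otherwise, fix a tuple $(\zeta_1,\ldots,\zeta_e)$ in the support of $A$. For $k\in[e]$ and $0\le l\le L$, let $s_{k,l}(\omega)$ be the word which agrees with $\zeta_k$ in positions $1,\ldots,l$ and with $\omega$ in the remaining positions. The map $s_{k,0}$ is the identity and $s_{k,L}$ is constant. Therefore $(s_{1,L}\otimes\cdots\otimes s_{e,L})A=0$, and telescoping gives
\begin{equation}\label{eq:tele}
A=\sum_{l=1}^{L}\sum_{k=1}^{e}
\big(s_{1,l}\otimes\cdots\otimes s_{k-1,l}\otimes(s_{k,l-1}-s_{k,l})\otimes s_{k+1,l-1}\otimes\cdots\otimes s_{e,l-1}\big)A.
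\end{equation}

Fix $l$ and $k$, and move the $k$th factor to the front. Write $A=\sum_{\omega}w_\omega\otimes A_\omega$. Each $A_\omega\in M^{\otimes(e-1)}$ is balanced. The summand of Eq.~\eqref{eq:tele} indexed by $l$ and $k$ is the sum over $\omega\in W$ of the tensors
$$
(w_\alpha-w_\beta)\otimes A'_\omega,\qquad \alpha=s_{k,l-1}(\omega),\quad\beta=s_{k,l}(\omega),
$$
where $A'_\omega$ is the image of $A_\omega$ under the other $e-1$ maps. The tensor $A'_\omega$ is balanced, and $\alpha$ and $\beta$ agree outside position $l$.

Let $\xi$ be a tuple in the support of $A'_\omega$. Up to the order of the words, $(\eta,\alpha,\xi)$ agrees with $(\eta,\zeta_1,\ldots,\zeta_e)$ in all positions before $l$. In all positions after $l$ it agrees with $(\eta,\omega_1,\ldots,\omega_e)$ for some $(\omega_1,\ldots,\omega_e)$ in the support of $A$. Both of these tuples are $m$-good. The union of their exceptional sets and $\{l\}$ is an exceptional set for $(\eta,\alpha,\xi)$, so this tuple is $(2m+1)$-good.

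Now apply the induction hypothesis to $A'_\omega$, with $(\eta,\alpha)$ in place of $\eta$ and $2m+1$ in place of $m$. Since $2^{e-1}(2m+2)-1=2^e(m+1)-1$, the lemma follows.
\end{proof}

A monomial $w_{\omega_1}\cdots w_{\omega_e}$ is called \emph{$m$-good} if the tuple $(\omega_1,\ldots,\omega_e)$ is $m$-good. The point of the next lemma is that the constant $C$ does not depend on $L$.

\begin{lemm}\label{core}
There is a positive integer $C=C(p)$ with the following property. For every $L$ there is a homogeneous polynomial $F\in\F_p[w_\omega:\omega\in W]$ of degree $p$ such that all monomials of $F$ are $C$-good and
\begin{equation}\label{eq:F}
F(w+\one)=F(w)+1
\end{equation}
as an identity of polynomials.
\end{lemm}

\begin{proof}
Write $\partial_\omega=\partial/\partial w_\omega$ and $\partial=\sum_{\omega\in W}\partial_\omega$. Define $m_p=0$ and $m_d=2^p(m_{d+1}+1)+p$ for $1\le d<p$. For $d=p,p-1,\ldots,1$ we construct a homogeneous polynomial $F_d$ of degree $p$ such that
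$$
F_d(\one)=1,\qquad \partial^dF_d=0,\qquad\text{and all monomials of $F_d$ are $m_d$-good.}
$$
Let $F_p$ be the product of the $p$ variables indexed by the constant words. This monomial is $0$-good, $F_p(\one)=1$, and $\partial^pF_p=p!=0$.

Suppose that $F_{d+1}$ has been constructed, where $1\le d<p$. Put $Q=\partial^dF_{d+1}$ and $e=p-d$. Then $Q$ is homogeneous of degree $e$, where $1\le e<p$, and $\partial Q=0$. By (G1), all monomials of $Q$ are $m_{d+1}$-good. Define $A\in M^{\otimes e}$ by
$$
A(\omega_1,\ldots,\omega_e)=\frac{1}{e!}\,\partial_{\omega_1}\cdots\partial_{\omega_e}Q .
$$
The tuples in the support of $A$ are $m_{d+1}$-good, and $A$ is balanced because $\partial Q=0$. By Euler's identity, the multiplication map from $M^{\otimes e}$ to the polynomial ring sends $A$ to $Q$. Lemma~\ref{boxes}, with $\eta$ empty, therefore gives an expression
$$
Q=\sum_j\gamma_j\prod_{k=1}^{e}(w_{\alpha_{jk}}-w_{\beta_{jk}}),\qquad\gamma_j\in\F_p,
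$$
where $\alpha_{jk}$ and $\beta_{jk}$ differ in at most one position, and each $(\alpha_{j1},\ldots,\alpha_{je})$ is $2^p(m_{d+1}+1)$-good. Using (G2), extend the latter tuple by words $\zeta_{j1},\ldots,\zeta_{jd}$ to a $2^p(m_{d+1}+1)$-good $p$-tuple, and put
$$
H=\frac{1}{d!}\sum_j\gamma_j\,w_{\zeta_{j1}}\cdots w_{\zeta_{jd}}\prod_{k=1}^{e}(w_{\alpha_{jk}}-w_{\beta_{jk}}).
$$
The derivation $\partial$ annihilates each difference $w_\alpha-w_\beta$, and $\partial^d$ maps any product of $d$ variables to $d!$. Hence $\partial^dH=Q$. Also $H(\one)=0$, because $e\ge1$. By (G3), all monomials of $H$ are $m_d$-good. Thus $F_d=F_{d+1}-H$ has the required properties.

Finally, let $C=m_1$ and $F=F_1$. For $0<k<p$, the coefficient of $z^k$ in $F(w+z\one)$ is $\partial^kF/k!=0$. The coefficient of $z^p$ is $F(\one)=1$. So $F(w+z\one)=F(w)+z^p$, and $z=1$ gives Eq.~\eqref{eq:F}.
\end{proof}

\begin{rem}
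For $p=2$ one may take $F=\sum w_\omega w_{\omega'}$, summed over the edges of an odd cycle in which adjacent words are nearly complementary. Such a cycle arises by turning the all-zero word into the all-one word from left to right.
\end{rem}

\section{Monomials as differences}

Until the end of the paper, $C$ is the constant of Lemma~\ref{core} and $D=3C+1$. Let $r\ge2$ and $q=p^r$, and put
$$
B=\{0,1,\ldots,q-2\}^r,\qquad B_0=\{a\in B:\ |\supp a|\le 2D+1\}.
$$
We first use good tuples to split a vector from $B$ into $p$ vectors of smaller support, up to a bounded error.

\begin{lemm}\label{split}
Let $a\in B$ be nonzero, and let $W$ be the set of words of length $L=\|a\|$. There are vectors $a(\omega)\in B$, $\omega\in W$, such that the following hold.
\begin{enumerate}[{\rm (1)}]
\item If the $1$-tuple $(\omega)$ is $C$-good, then $|\supp a(\omega)|\le|\supp a|/p+D$.
\item If $(\omega_1,\ldots,\omega_p)$ is $C$-good, then $\|a-a(\omega_1)-\cdots-a(\omega_p)\|\le(p-1)C$.
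\end{enumerate}
\end{lemm}

\begin{proof}
Let $\supp a=\{i_1,\ldots,i_s\}$. Cut $[L]$ into successive intervals $J_1,\ldots,J_s$ with $|J_k|=a_{i_k}$. Let $a(\omega)$ be zero outside $\supp a$, and let its $i_k$th coordinate be the number of positions $l\in J_k$ with $\omega(l)\equiv k\pmod p$. This coordinate is at most $a_{i_k}$, so $a(\omega)\in B$.

(1) Let $Z$ be an exceptional set for $(\omega)$ with $|Z|\le C$. The set $[L]\setminus Z$ consists of at most $C+1$ maximal intervals. Suppose that the $u$th of them meets $n_u$ of the intervals $J_k$. The corresponding indices $k$ are consecutive, and the last index for one maximal interval does not exceed the first index for the next. Hence $\sum_u(n_u-1)\le s-1$, and so $\sum_un_u\le s+C$.

As $\omega$ is constant on the $u$th maximal interval, the positions of that interval contribute to at most $n_u/p+1$ coordinates of $a(\omega)$. The positions in $Z$ contribute to at most $C$ coordinates. Thus
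$$
|\supp a(\omega)|\le\frac{s+C}{p}+(C+1)+C\le\frac{s}{p}+D.
$$

(2) Let $Z$ be an exceptional set for $(\omega_1,\ldots,\omega_p)$ with $|Z|\le C$. In a position outside $Z$ these words take every value in $\F_p$ exactly once. Such a position is therefore counted exactly once in $a(\omega_1)+\cdots+a(\omega_p)$, as it is in $a$. A position in $Z$ is counted between $0$ and $p$ times, so it contributes at most $p-1$ to the norm of the difference.
\end{proof}

Consider the ring
$$
\mathcal{R}=\F_p[x_a:a\in B_0][t_1^{\pm1},\ldots,t_r^{\pm1}],
$$
and let $\sigma$ be the automorphism of $\mathcal{R}$ which fixes each $t_i$ and maps $x_a$ to $x_a+t^a$. Write $Y\in\mathcal{R}$ as $\sum_{v\in\Z^r}Y_v(x)\,t^v$. The \emph{weight} of $Y$ is the largest $\|v\|$ with $Y_v\ne0$, the weight of $0$ being $0$. The weight of a product is at most the sum of the weights of its factors.

The next lemma writes every monomial $t^a$, $a\in B$, as a difference $\sigma(Y)-Y$, where the weight of $Y$ is bounded independently of the size of the exponents in $a$.

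\begin{lemm}\label{share}
Let $j\ge0$, and let $a\in B$ satisfy $|\supp a|\le 2D+p^j$. Then there is $Y^{(a)}\in\mathcal{R}$, of weight at most $C(p^j-1)$ and of degree at most $p^j$ in the variables $x$, such that
$$
\sigma(Y^{(a)})-Y^{(a)}=t^a .
$$
\end{lemm}

\begin{proof}
If $a\in B_0$, we take $Y^{(a)}=x_a$. This covers the case $j=0$, and we proceed by induction on $j$. Let $j\ge1$ and $a\notin B_0$. Take the polynomial $F$ from Lemma~\ref{core} for $L=\|a\|$, and the vectors $a(\omega)$ from Lemma~\ref{split}.

If $w_\omega$ occurs in $F$, then $(\omega)$ is $C$-good by (G1). Lemma~\ref{split}(1) then gives
$$
|\supp a(\omega)|\le\frac{2D+p^j}{p}+D\le 2D+p^{j-1}.
$$
So the induction hypothesis provides an element $Y^{(a(\omega))}$. The element $y_\omega=t^{-a(\omega)}Y^{(a(\omega))}$ satisfies $\sigma(y_\omega)=y_\omega+1$. Let $F(y)$ be the result of substituting $y_\omega$ for each variable $w_\omega$ occurring in $F$, and put $Y^{(a)}=t^aF(y)$. By Eq.~\eqref{eq:F},
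$$
\sigma(Y^{(a)})=t^aF(y+\one)=Y^{(a)}+t^a .
$$

It remains to bound the weight and the degree. The element $Y^{(a)}$ is an $\F_p$-linear combination of the products
$$
t^{\,a-a(\omega_1)-\cdots-a(\omega_p)}\;Y^{(a(\omega_1))}\cdots Y^{(a(\omega_p))},
$$
where $(\omega_1,\ldots,\omega_p)$ is $C$-good. Each such product has degree at most $p^j$ in $x$. By Lemma~\ref{split}(2), its weight is at most
$$
(p-1)C+pC(p^{j-1}-1)=C(p^j-1).\qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{main}}

By Lemma~\ref{graphs}, the main step is the following statement.

\begin{theo}\label{system}
There is a constant $K=K(p)>0$ such that, for all $r\ge2$ and $n\ge2^{Kr}$, there is a free system over $\F_p$ of rank $n$ and size $(p^r-1)^r$.
\end{theo}

\begin{proof}
We keep the notation of Section~4. Let
$$
E=\{v\in\Z^r:\ \|v\|\le Cpr\},\qquad V=\F_q^{B_0},\qquad U=\F_q^{E},\qquad I=(\F_q^*)^r,
$$
where $V$ and $U$ are regarded as vector spaces over $\F_p$. Let $\tr:\F_q\to\F_p$ be the trace map. For $\tau\in I$ define
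$$
h_\tau=(\tau^a)_{a\in B_0}\qquad\text{and}\qquad
\lambda_\tau(u)=\tr\Big(\sum_{v\in E}\tau^vu_v\Big).
$$
Since $q\ge4$, the set $B_0$ contains the zero vector and the unit vectors. Hence $1,\tau_1,\ldots,\tau_r$ occur among the coordinates of $h_\tau$, in places which do not depend on $\tau$. It follows that $h_\tau\ne\pm h_{\tau'}$ for $\tau\ne\tau'$.

Let us check that the system is free. Fix $b:I\to\F_p$. The trace map is onto, so $b=\tr\circ\,\tilde b$ for some $\tilde b:I\to\F_q$. By interpolation in each variable, there are $\gamma_a\in\F_q$ such that
$$
\tilde b(\tau)=\sum_{a\in B}\gamma_a\tau^a\quad\text{for all}~\tau\in I.
$$
Choose $j$ with $r\le p^j<pr$. With this $j$, Lemma~\ref{share} applies to every $a\in B$, and the resulting elements $Y^{(a)}$ have weight at most $Cpr$. After extending scalars to $\F_q$, we may therefore write
$$
Y:=\sum_{a\in B}\gamma_aY^{(a)}=\sum_{v\in E}g_v(x)\,t^v,
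$$
where the $g_v$ are polynomials over $\F_q$. They define a map $g=(g_v)_{v\in E}$ from $V$ to $U$. Evaluating the identity $\sigma(Y)-Y=\sum_a\gamma_at^a$ at $x\in V$ and $t=\tau\in I$, we obtain
$$
\sum_{v\in E}\tau^v\big(g_v(x+h_\tau)-g_v(x)\big)=\tilde b(\tau).
$$
Taking traces gives Eq.~\eqref{eq:free}.

It remains to estimate the rank. Every vector in $B_0$ is a sum of $2D+1$ vectors of $B$, each with at most one nonzero coordinate. So $|B_0|\le(rq)^{2D+1}$. Choosing the signs and the absolute values of the coordinates separately, we also find that
$$
|E|\le2^r\binom{Cpr+r}{r}\le2^{(Cp+2)r}.
$$
Since $q=p^r$, the rank $r(|B_0|+|E|)$ is at most $2^{Kr}$ for a constant $K$ depending only on $p$. Adding coordinates to $V$ makes the rank equal to $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n$ be large and put $r=\lfloor(\log n)/K\rfloor$. By Theorem~\ref{system}, there is a free system of rank $n$ whose size $T$ satisfies
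$$
T=(p^r-1)^r\ge2^{r(r-1)}\ge n^{(\log n)/(2K^2)}.
$$
Lemma~\ref{graphs}(2) yields $p^T$ distinct subsets of $G=C_p^n$ whose Cayley graphs are isomorphic to one graph $\Gamma$. If $\Gamma$ is disconnected, we replace each of these subsets by its complement in $G\setminus\{0\}$. So we may assume that $\Gamma$ is connected.

An orbit of $\aut(G)$ on the subsets of $G$ has at most $p^{n^2}$ elements. Hence $\nu(\Gamma,G)\ge p^{T-n^2}$. With $c=1/(3K^2)$, we have $T-n^2\ge n^{c\log n}$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{solving}]
Realize the graph $\Gamma$ of Theorem~\ref{main} as a Cayley graph over $G$. It is isomorphic to at least $p^{n^{c\log n}}$ distinct Cayley graphs over $G$, and a single permutation maps it to at most one of them. This proves (1).

There are at most $p^{n(n+1)^d}$ polynomial maps $\F_p^n\to\F_p^n$ of degree at most $d$. If $d\le\frac c2\log n$ and $n$ is large, then $n(n+1)^d<n^{c\log n}$. So the permutations of degree at most $d$ do not form a solving set for $\Gamma$, which proves (2).
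\end{proof}

\begin{rem}
By Lemma~\ref{share}, the maps $g$ in the proof of Theorem~\ref{system} have degree less than $pr=O(\log n)$. Thus, for the graphs constructed here, the bound in Corollary~\ref{solving}(2) has the correct order of magnitude.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{overgroup}]
Let $H\le G$ with $H\cong C_p^n$. By Theorem~\ref{main}, there are at least $p^{n^{c\log n}}$ subsets $S\subseteq H$ for which the graphs $\cay(H,S)$ are pairwise isomorphic. The graph $\cay(G,S)$ is the disjoint union of $|G:H|$ copies of $\cay(H,S)$, so the graphs $\cay(G,S)$ are pairwise isomorphic too. Passing to complements if necessary makes them connected. Each orbit of $\aut(G)$ contains at most $|\aut(G)|$ of the connection sets, and the bound follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{srings}]
The schurian S-rings over $G=C_p^n$ correspond bijectively to the $2$-closed subgroups of $\sym(G)$ containing all translations. Take the free system of size $T\ge n^{c\log n}$ from the proof of Theorem~\ref{main}. For $J\subseteq I$, let $A_J$ be the group of all permutations of $G$ which preserve $R(X_{j,0})$ for every $j\in J$. This group is $2$-closed and contains the translations.

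For $i\in I$, let $f_i$ be the permutation given by Lemma~\ref{graphs}(1) when $b$ is the characteristic function of $\{i\}$. Then $f_i$ preserves $R(X_{j,0})$ if and only if $j\ne i$. Hence $f_i\in A_J$ if and only if $i\notin J$, and so the $2^T$ groups $A_J$ are distinct.

A cyclotomic S-ring over $G$ is determined by a subgroup of $\aut(G)$. Such a subgroup is generated by at most $\log|\aut(G)|\le n^2\log p$ elements. Therefore there are at most $p^{n^4\log p}$ cyclotomic S-rings over $G$.
\end{proof}

\end{document}
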